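\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\kb}{\bar{\mathrm{k}}}
\newcommand{\tD}{\widetilde{\Delta}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
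\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Solid and rigid cubic threefolds]{Equivariantly solid and rigid three-dimensional cubic hypersurfaces over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field of characteristic zero we find all cubic threefolds with an action of a finite group $G$ that are $G$-solid, and all that are $G$-birationally rigid. There are no assumptions on the singularities or on the invariant class group. We also prove that a smooth cubic threefold is $G$-birational to a conic bundle if and only if it contains a $G$-invariant line defined over the ground field.
\end{abstract}
\maketitle

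\section{Introduction}

Let $\kk$ be a field of characteristic $0$ and let $\kb$ be its algebraic closure. By a \emph{cubic threefold} we mean a geometrically integral cubic hypersurface $X\subset\PP^4_{\kk}$. We consider finite algebraic subgroups $G\subset\PGL_{5,\kk}$ preserving $X$ and identify them with Galois-stable finite subgroups of $\PGL_5(\kb)$. Finite subgroups of $\PGL_5(\kk)$ are the basic examples. The group
$$\Gamma=G\rtimes\Gal(\kb/\kk)$$
acts on $X_{\kb}$. Points, curves and planes are taken over $\kb$, and the word \emph{invariant} without further specification means $\Gamma$-invariant. Thus an invariant plane is a $G$-invariant plane defined over $\kk$. On the other hand, $G$-Mori fibrations and $G$-birational maps are always defined over $\kk$.

\begin{definition}
The group $G$ is \emph{of fiber type} if $X$ is $G$-birational to a $G$-Mori fibration over a curve or a surface. Otherwise $X$ is called \emph{$G$-solid}. Suppose that $X$ is a \emph{$G$-Fano variety}, that is, it is terminal and $\rk\Cl(X_{\kb})^\Gamma=1$. Then $X$ is \emph{$G$-birationally rigid} if every $G$-Mori fibration that is $G$-birational to $X$ is isomorphic to $X$. It is \emph{$G$-birationally superrigid} if every $G$-birational map from $X$ to a $G$-Mori fibration is an isomorphism.
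\end{definition}

These notions come from the study of finite subgroups of Cremona groups up to conjugacy (see~\cite{DI},~\cite{CS}). For cubic threefolds they have been investigated over algebraically closed fields. A.~Avilov~\cite{Av} considered rational $G$-Fano cubics such that $G$ is not of fiber type and $X$ is not $G$-birational to $\PP^3$ or to a quadric. He showed that only the Segre cubic with four groups and one nine-nodal cubic with three groups can occur, and proved superrigidity for the Segre cubic. I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang~\cite{CTZ} proved superrigidity of the nine-nodal cubic for the largest of the three groups. A.~Pinardin and Zh.~Zhang~\cite{PZ} proved that two cubics with five singular points are $\Alt_5$-solid.

The strongest result so far is due to I.~Cheltsov, I.~Krylov and S.~Ma'u~\cite{CKM}, who found all $G$-birationally rigid complex cubic threefolds. The singular ones are exactly those in Avilov's list. A smooth one is rigid if and only if there is no invariant plane and $G$ is not one of the groups
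\begin{equation}\label{three}
\Cyc_5\rtimes\Cyc_4,\qquad \Cyc_3\times(\Cyc_5\rtimes\Cyc_4),\qquad \Cyc_{11}\rtimes\Cyc_5 .
\end{equation}
Solidity for these groups is not decided in~\cite{CKM}; for the last one it is stated there as an expectation.

We settle both solidity and rigidity over every field of characteristic zero.

\begin{theorem}\label{main}
A cubic threefold $X$ is $G$-solid if and only if $\PP^4$ contains no invariant plane and one of the following conditions holds:
\begin{enumerate}
\item $X$ is smooth;
\item $\Sing(X)$ consists of nine nodes, which form one $G$-orbit;
\item $X_{\kb}$ is the Segre cubic and $G$ contains a standard subgroup $\Alt_5$;
\item $\Sing(X)$ consists of five points, which form one orbit of a subgroup $\Alt_5\subset G$.
\end{enumerate}
A $G$-solid cubic is not $G$-birationally rigid in case $(4)$, and in case $(1)$ when $G$ has a normal subgroup of order $5$ or $11$. All other $G$-solid cubics are $G$-birationally superrigid.
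\end{theorem}

In particular, a smooth cubic is $G$-solid if and only if there is no invariant plane. Over $\CC$ this gives solidity for the groups~\eqref{three}. Equations and groups are described in Proposition~\ref{types}. For smooth cubics we can also say exactly when a conic bundle structure exists.

\begin{theorem}\label{conic}
A smooth cubic threefold $X$ is $G$-birational to a conic bundle if and only if $X$ contains an invariant line. In particular, $X$ is birational over $\kk$ to a conic bundle if and only if it contains a line defined over $\kk$.
\end{theorem}

Over a non-closed field Theorem~\ref{main} gives solid and rigid cubics for which $G$ becomes of fiber type over $\kb$. So it cannot be obtained from the geometric classification by descent.

\begin{example}
(i) Let $X=\{x_0x_1x_2-x_3x_4x_5=\sum x_i=0\}\subset\PP^5$ be the nine-nodal cubic of~\cite{Av}; it is rational over $\mathbb{Q}$. The permutations $(0,1,2)$ and $(0,3)(1,4)(2,5)$ generate a group $G\simeq\Cyc_3\times\Sym_3$. Over $\mathbb{Q}$ and over $\mathbb{R}$ there is no invariant plane, so $X$ is $G$-birationally superrigid. Over $\mathbb{Q}(\sqrt{-3})$ the group $G$ is of fiber type.

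(ii) Let $|\tau|=1$ and $\tau\ne1$. Equip the cubic $\{u_1u_2u_3=\tau v_1v_2v_3,\ \sum u_i=\sum v_i\}$ with the real structure $(u,v)\mapsto(\bar v,\bar u)$, and let $G=\Sym_3^2$ permute the $u_i$ and the $v_i$ separately. We get a one-parameter family of $G$-birationally superrigid real nine-nodal cubics.

(iii) Every smooth cubic over $\mathbb{Q}$ preserved by the cyclic permutation of the five coordinates is $\Cyc_5$-solid.
\end{example}

For groups containing $\Alt_5$ we rely on~\cite{Av},~\cite{PZ} and~\cite{CKM}, see Theorem~\ref{icos}. We also take from~\cite{CKM} a birational model of the Klein cubic. The other cases are proved here, without computer calculations. We do not describe all Mori fibrations birational to the non-rigid solid cubics.

The plan is the following. In Section~\ref{s:planes} we divide cubics without invariant planes into five types, and in Section~\ref{s:sing} we examine the singular ones. Section~\ref{s:tools} collects known results on linear systems. Section~\ref{s:rigid} contains the proof of superrigidity. Theorem~\ref{conic} is proved in Section~\ref{s:conic}. In Section~\ref{s:last} we apply it to the two remaining types and finish the proof of Theorem~\ref{main}.

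Our notation is as follows:
\begin{itemize}
\item $\Cyc_n$, $\Sym_n$ and $\Alt_n$ are the cyclic, symmetric and alternating groups;
\item $\omega$ is a primitive cube root of unity and $\mu_3=\langle\omega\rangle$;
\item $e_0,\dots,e_4$ are the coordinate points of $\PP^4$ and $H$ is the class of a hyperplane section;
\item the Segre cubic is $\{\sum x_i=\sum x_i^3=0\}\subset\PP^5$, and a subgroup $\Alt_5$ or $\Sym_5$ of its automorphism group $\Sym_6$ is \emph{standard} if it fixes a coordinate;
\item a curve is \emph{$\Gamma$-irreducible} if it is reduced and its components form one $\Gamma$-orbit.
\end{itemize}

\section{Cubic hypersurfaces without invariant planes}\label{s:planes}

Write $X=\{F=0\}\subset\PP(V)$. Every element of $G$ has a unique lift $g\in\GL(V)$ such that $F\circ g=\lambda F$ with $\lambda^2=\det g$. Hence $\Gamma$ acts on $V$ semilinearly, and this action is completely reducible. In particular, $\PP^4$ has an invariant line if and only if it has an invariant plane. All coordinates below are chosen over $\kb$.

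\begin{lemma}[cf.~{\cite[\S2]{Av}}]\label{fib}
Suppose that $X$ has a $\Gamma$-equivariant dominant rational map to a curve or a surface whose general fiber is covered by rational curves. Then $G$ is of fiber type. This is the case if there is an invariant plane in $\PP^4$.
\end{lemma}
\begin{proof}
Resolve the map equivariantly and run the relative equivariant minimal model program. For the last assertion, project from the plane: the fibers are surfaces of degree at most $3$ in $\PP^3$.
\end{proof}

\begin{assumption}\label{as}
In this section and the next one $\PP^4$ has no invariant planes.
\end{assumption}

There are two possibilities. If $V$ is $\Gamma$-irreducible, we put $U=V$ and $f=F$. Otherwise $V=\langle e_0\rangle\oplus U$, where $U$ is $\Gamma$-irreducible of dimension $4$, and
\begin{equation}\label{split}
F=cx_0^3+x_0\,q(x_1,\dots,x_4)+f(x_1,\dots,x_4).
\end{equation}
Here $f\neq0$, and $q$ is either zero or nondegenerate. In this case we put $S=\{x_0=f=0\}$. In both cases we denote by $\bar G$ the image of $G$ in $\PGL(U)$. It is nontrivial.

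\begin{lemma}\label{smooth}
If $\dim U=4$, then the surface $S$ is smooth.
\end{lemma}
\begin{proof}
Otherwise $\Sing(S)$ spans $\PP(U)$, and in suitable coordinates $f=\sum a_i\prod_{j\ne i}x_j$. If all $a_i$ are nonzero, we may assume that $a_i=1$. Then $S$ is the four-nodal cubic surface, its automorphisms permute the coordinates, and the plane $\sum x_i=0$ is invariant. If exactly one $a_i$ vanishes, then $S$ has a unique plane component. In the remaining cases $S$ is a cone. Each time $U$ is reducible, a contradiction.
\end{proof}

\begin{lemma}\label{abelian}
Let $A\subset\bar G$ be a nontrivial abelian subgroup normalized by $\Gamma$, and let $d=\dim U$. There are coordinates on $U$ such that $\Gamma$ permutes the coordinate points transitively and one of the following holds:
\begin{enumerate}
\item $A$ is a $3$-group, $f=\sum x_i^3$, and the subgroup of all diagonal elements of $\bar G$ has one-dimensional eigenspaces;
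\item $f=\sum_{i\in\mathbb{Z}/d}x_i^2x_{i+1}$, and $A$ consists of all diagonal projective transformations preserving $\{f=0\}$. Its order is $5$ for $d=4$ and $11$ for $d=5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $A$ in the stabilizer of $f$ in $\GL(U)$ is abelian, because a commutator is a scalar $\lambda$ with $\lambda^3=\lambda^d=1$. Its weight spaces are permuted transitively by $\Gamma$. So either they are one-dimensional, or $d=4$ and there are two of them, $U_1$ and $U_2$.

Consider the first case. All monomials of $f$ have the same weight, and their set is $\Gamma$-invariant. If it contains a product of three different variables, then it contains two such products with two common variables. For $d=4$ this is clear; for $d=5$ use that the image of $\Gamma$ contains a $5$-cycle and that any triple in $\mathbb{Z}/5$ is an arithmetic progression. Then two weights coincide, which is impossible. So all monomials have the form $x_i^2x_j$, and $j=\sigma(i)$ is determined by $i$. The map $\sigma$ commutes with a transitive group, hence it is a permutation with cycles of equal length. A cycle of length $2$ again gives two equal weights. Thus $\sigma$ is trivial or is a $d$-cycle, and after rescaling we get (1) or (2).

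In the second case the parts of $f$ of bidegrees $(2,1)$ and $(1,2)$ have different weights and are interchanged by $\Gamma$, so they vanish. Hence $A$ is a $3$-group, and by Lemma~\ref{smooth} we may assume that $f=\sum x_i^3$ and $U_1=\langle e_1,e_2\rangle$. The group $\Gamma$ preserves the Hessian of $f$, so it permutes the coordinate points, necessarily transitively. Suppose that (1) fails. Then all diagonal elements of $\bar G$ act trivially on the line $\ell=\PP(U_1)$. Let $\Gamma_1$ be the stabilizer of $\ell$. The group $G_1=G\cap\Gamma_1$ acts on the three points of $\ell\cap S$ through a $2$-group. If this action is nontrivial, its only fixed point is fixed by $\Gamma_1$. If it is trivial, then $\ell$ descends under the Galois group $\Gamma_1/G_1$ to a conic with a divisor of degree $3$, and again $\Gamma_1$ fixes a point of $\ell$. The $\Gamma$-orbit of this point spans an invariant line, a contradiction.
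\end{proof}

\begin{lemma}\label{nine}
Suppose that $d=4$ in case $(1)$ of Lemma~\ref{abelian}. Let $B\subset\mu_3^4$ be a subgroup normalized by $\Gamma$ on which the four coordinate characters are distinct. Then, after renumbering the coordinates, $B$ contains the group $\{(\lambda,\lambda^{-1},\mu,\mu^{-1})\}\simeq\Cyc_3^2$, and the normalizer of this group in $\Gamma$ is transitive on the coordinate points.
\end{lemma}
\begin{proof}
The image of $\Gamma$ in $\Sym_4$ contains a regular subgroup $R$. Elements of $\Gamma$ act on $\mu_3^4$ by permutations up to sign, so $B$ is a submodule of $\mathbb{F}_3[R]$. If $R\simeq\Cyc_4$, this module is a sum of non-isomorphic irreducible modules of dimensions $1$, $1$, $2$, and $B$ has to contain the last one. If $R\simeq\Cyc_2^2$, it is a sum of four different characters, and $B$ has to contain two nontrivial ones. In both cases we get a submodule of the required form.
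\end{proof}

We recall that the only smooth cubic surface with non-solvable automorphism group is the Clebsch cubic, whose group is $\Sym_5$ (see~\cite{DI}).

\begin{lemma}\label{point}
If $X$ has an invariant singular point, then $G$ is of fiber type.
\end{lemma}
\begin{proof}
We are in the situation~\eqref{split} with $c=0$. If $q=0$, then $X$ is a cone and Lemma~\ref{fib} applies. Otherwise the projection from $e_0$ is an equivariant birational map to $\PP(U)$. If $\bar G$ is not solvable, it has a unique orbit of five points in $\PP(U)$. They are in general position, and the twisted cubics through them are the fibers of an equivariant rational map.

If $\bar G$ is solvable, we apply Lemma~\ref{abelian}. In case (2) the pair of lines $\langle e_1,e_3\rangle$, $\langle e_2,e_4\rangle$ is invariant. In case (1) we apply Lemma~\ref{nine} to the preimage in $\mu_3^4$ of the diagonal subgroup of $\bar G$. The nondegenerate form $q$ is semi-invariant under the resulting group $\Cyc_3^2$, so $q=ax_1x_2+bx_3x_4$, and the pair $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$ is invariant. The common transversals of an invariant pair of skew lines give the required fibration.
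\end{proof}

\begin{proposition}\label{types}
Suppose that there are no invariant planes and no invariant singular points. Then in suitable coordinates $(X,G)$ has one of the following types.
\begin{enumerate}
\item[I.] There is a subgroup $\Alt_5\subset G$ that acts irreducibly on $U$.
\item[II.] $F=\sum x_i^3$, the group $G$ contains the diagonal group $A\simeq\Cyc_3^4$, and $\Gamma$ permutes $e_0,\dots,e_4$ transitively.
\item[III.] $F=\sum x_i^2x_{i+1}$, the group $G$ contains the diagonal group $A\simeq\Cyc_{11}$, and $\Gamma$ permutes $e_0,\dots,e_4$ transitively.
\item[IV.] $F$ has the form~\eqref{split} with $c\neq0$ and $f=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_1$. The group $G$ contains a diagonal group $A\simeq\Cyc_5$, which fixes $x_0$ and acts on $x_1,\dots,x_4$ by the four nontrivial characters. The group $\Gamma$ permutes $e_1,\dots,e_4$ transitively.
\item[V.] $F$ has the form
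\begin{equation}\label{hesse}
cx_0^3+x_0(ax_1x_2+bx_3x_4)+x_1^3+x_2^3+x_3^3+x_4^3,\qquad c\ne0.
\end{equation}
The group $G$ contains $A=\{\diag(1,\lambda,\lambda^{-1},\mu,\mu^{-1})\mid\lambda,\mu\in\mu_3\}$, and the normalizer of $A$ in $\Gamma$ permutes $e_1,\dots,e_4$ transitively.
\end{enumerate}
For types \textup{II--IV} the subgroup $A$ is normal in $\Gamma$. The type is \textup{III} or \textup{IV} if and only if $G$ has a normal subgroup of order $11$ or $5$.
\end{proposition}
\begin{proof}
Let $\dim U=4$. Then $c\neq0$, and we normalize the action of $G$ so that it fixes $x_0$. Now $G$ preserves $q$ and $f$, and the kernel of $G\to\bar G$ lies in $\mu_3$. If $\bar G$ is not solvable, we get type I, since a central extension of $\Alt_5$ by $\mu_3$ splits. Otherwise Lemmas~\ref{abelian} and~\ref{nine} give type IV or V.

Let $\dim U=5$. If the solvable radical of $G$ is nontrivial, Lemma~\ref{abelian} gives type II or III; note that a $5$-cycle acts irreducibly on $\Cyc_3^4$. Suppose that the radical is trivial. The $G$-irreducible summands of $V$ have equal dimensions and $G$ is not abelian, so $V$ is $G$-irreducible. If $G$ is imprimitive, it embeds in $\Sym_5$, and so it is $\Alt_5$ or $\Sym_5$. By Brauer's classification~\cite{Br}, a primitive subgroup of $\PGL_5$ with trivial solvable radical is one of $\Alt_5$, $\Sym_5$, $\Alt_6$, $\Sym_6$, $\operatorname{PSL}_2(\mathbb{F}_{11})$, $\operatorname{PSp}_4(\mathbb{F}_3)$. Each of these contains an irreducible subgroup $\Alt_5$.

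Finally, if $G$ has a normal subgroup of order $p\in\{5,11\}$, apply Lemma~\ref{abelian} to the center of the largest normal $p$-subgroup of $G$. Only case (2) is possible.
\end{proof}

\section{Singular cubic hypersurfaces}\label{s:sing}

In this section $(X,G)$ is as in Proposition~\ref{types}. Cubics of types II and III are smooth. We use the classical fact that a cubic threefold has at most ten singular points if they are isolated, with equality only for the Segre cubic.

\begin{lemma}\label{singV}
Let $X$ be a singular cubic of type \textup{V}. Then $\Sing(X)$ consists either of six points in general position, or of one $A$-orbit of nine nodes with nonzero coordinates. In the second case, after rescaling, $X$ is given in the chart $x_0=1$ by
\begin{equation}\label{nodal}
x_1^3+x_2^3+1-3x_1x_2=\tau(x_3^3+x_4^3+1-3x_3x_4),\qquad\tau\ne0,1,
\end{equation}
the point $(1,1,1,1)$ is a node, and $X$ is a $G$-Fano variety.
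\end{lemma}
\begin{proof}
All singular points lie in the chart $x_0=1$. The critical points of $x^3+y^3+axy$ are the origin and, for $a\ne0$, three nondegenerate points $-\frac a3(\omega^i,\omega^{-i})$ with critical value $a^3/27$. If $X$ is singular at a point of one of the planes $x_1=x_2=0$ and $x_3=x_4=0$, then by symmetry it is singular on both, and $a^3=b^3=-27c$. We get six points with a single linear relation $p_1+p_2+p_3=q_1+q_2+q_3$, so they are in general position. Otherwise $a^3+b^3=-27c$, and we get~\eqref{nodal}. Both sides of~\eqref{nodal} are products of three linear forms. This gives nine planes on $X$, each containing four nodes. They generate $\Cl(X_{\kb})$ (see~\cite[\S5]{Av}) and form one $A$-orbit.
\end{proof}

\begin{lemma}\label{singI}
Let $X$ be a singular cubic of type \textup{I} or \textup{IV}. Then $X$ has five singular points, or it has six singular points in general position, or it is the Segre cubic, or it is the secant variety of a rational normal quartic.
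\end{lemma}
\begin{proof}
If $\dim U=4$, then $\Sing(X)$ is disjoint from $S$, hence finite. An element of order $5$ acts freely on $X\setminus S$, so there are $5$ or $10$ singular points.

Let $\Alt_5$ act irreducibly on $V$. If $\Sing(X)$ is finite, it consists of $5$, $6$ or $10$ points. Six points form an orbit spanning $\PP^4$, so the only linear relation between them involves all of them. The locus $\Sing(X)$ is not two-dimensional, since a general plane section shows that its two-dimensional part would be a plane. Its one-dimensional part has degree at most $4$, as a general hyperplane section shows. So each component of this curve is $\Alt_5$-invariant and spans $\PP^4$. Hence the curve is a rational normal quartic, and $X$ contains all its secants.
\end{proof}

The following transformation is taken from~\cite[\S6]{Av}. For the first assertion compare~\cite[\S2]{CTZ}.

\begin{lemma}\label{five}
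Suppose that $X$ has exactly five singular points. If it is of type \textup{IV}, then $G$ is of fiber type. If a subgroup $\Alt_5\subset G$ is transitive on $\Sing(X)$, then $X$ is $G$-birational to a smooth quadric without $\Alt_5$-fixed points.
\end{lemma}
\begin{proof}
The span of $\Sing(X)$ is invariant, and it is not a hyperplane by Lemma~\ref{smooth}. So the five points are independent. The standard Cremona transformation centered at them is equivariant and maps $X$ to a quadric $Q=\{\sum_{i<j}a_{ij}y_iy_j=0\}\subset\PP(V')$.

For type IV the space $V'$ is the regular representation of $A$. Two eigenforms with mutually inverse nontrivial characters span a pencil of hyperplanes. The two such pencils define an equivariant map $Q\dashrightarrow\PP^1\times\PP^1$. Its fibers are intersections of $Q$ with planes, so Lemma~\ref{fib} applies.

In the second case $V'$ is induced from a character of $\Alt_4$. If it is irreducible, the assertion is clear. Otherwise it is the permutation representation and $Q=\{\sum_{i<j}y_iy_j=0\}$.
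\end{proof}

\begin{proposition}\label{singular}
A singular $G$-solid cubic satisfies one of the conditions $(2)$--$(4)$ of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
Lemmas~\ref{fib} and~\ref{point} allow us to use the three lemmas above. The secant variety is birationally fibered by the secants. If $X$ has six singular points in general position, then there is a unique rational normal quartic through them and a general point of $X$, and it lies on $X$ (see~\cite[\S6]{Av}). So in these cases $G$ is of fiber type.

The Segre cubic is covered by exactly six irreducible families of lines, each having one line through a general point. The group $\Sym_6$ permutes them transitively with non-standard stabilizers $\Sym_5$ (see~\cite{Do}). An element of order $5$ preserves exactly one family, so for type IV there is an invariant family. If $G$ contains $\Alt_5$ but no standard $\Alt_5$, then $G$ is a non-standard $\Alt_5$ or $\Sym_5$, and again there is an invariant family. Hence $G$ is of fiber type in these cases too. It remains to use Lemma~\ref{five}.
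\end{proof}

\section{Rigidity and singularities of mobile linear systems}\label{s:tools}

Let $X$ be a $G$-Fano cubic and let $\MM\subset|nH|$ be a mobile linear system on $X_{\kb}$ with general members $M_1$, $M_2$. By the Noether--Fano inequality (see~\cite[\S3.2]{CS}), $X$ is $G$-birationally superrigid if the pair $(X,\frac2n\MM)$ is canonical for every invariant $\MM$. We need the following results.

\begin{theorem}[{see~\cite[\S3]{Co}}]\label{centers}
Let $Z$ be a non-canonical center of $(X,\frac2n\MM)$. If $Z$ is a curve, then $\mult_Z\MM>n/2$. If $Z$ is a smooth point, then $\mult_Z(M_1\cdot M_2)>n^2$. If $Z$ is a node, then the order of $\MM$ along the exceptional divisor of its blow-up is greater than $n/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{Co}}]\label{corti}
Let $\mathcal L$ be a mobile linear system on a smooth surface $T$. If the pair $(T,\lambda\mathcal L)$ is not klt at a point, then the local intersection number of two general members of $\mathcal L$ at this point is at least $4/\lambda^2$.
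\end{theorem}

We apply this theorem to transversal slices at general points of curves.

\begin{theorem}[{Nadel vanishing, see~\cite[\S9.4]{La}}]\label{nadel}
Let $\JJ$ be the multiplier ideal of $(X,\lambda\MM)$. Then $H^i(X,\JJ(d))=0$ for $i>0$ and $d+2>\lambda n$.
\end{theorem}

The next statements hold over $\kb$ by the Lefschetz principle.

\begin{theorem}\label{icos}~
\begin{enumerate}
\item Let $X$ be the Segre cubic with a standard group $\Alt_5$, or a smooth cubic with an action of $\Alt_5$ that preserves no plane in $\PP^4$. Then $(X,\frac2n\MM)$ is canonical for every $\Alt_5$-invariant mobile system $\MM\subset|nH|$, and $X$ is an $\Alt_5$-Fano variety \textup{(\cite[\S4]{Av} and~\cite[\S\S2,~6]{CKM}, respectively)}.
\item A smooth three-dimensional quadric on which $\Alt_5$ acts without fixed points is $\Alt_5$-solid \textup{(\cite[Corollary 1.4]{PZ})}.
\end{enumerate}
\end{theorem}

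\section{Cubic hypersurfaces of types II and V}\label{s:rigid}

In this section we prove the following theorem. For $\kk=\CC$ it is contained in~\cite[\S\S5,~7]{CKM}. In general the coordinates may be permuted only by Galois automorphisms, and then whole families of $A$-invariant curves have to be excluded.

\begin{theorem}\label{rigid}
Let $X$ be of type \textup{II}, or of type \textup{V} and either smooth or nine-nodal. Then $X$ is $G$-birationally superrigid.
\end{theorem}

We replace $\Gamma$ by the normalizer of $A$, fix an invariant mobile system $\MM\subset|nH|$ and show that $(X,\frac2n\MM)$ has no non-canonical centers. For type V put
$$C_1=X\cap\{x_1=x_2=0\},\qquad C_2=X\cap\{x_3=x_4=0\},\qquad g=\diag(1,\omega,\omega^2,\omega,\omega^2).$$
The plane cubics $C_1$ and $C_2$ are interchanged by $\Gamma$. They are smooth, since a singular point of $C_i$ would be singular on $X$. The group $A$ has no fixed points on $X$. Its orbits of length $3$ lie on $C_1\cup C_2$ or on coordinate lines. Every subgroup of order $3$ in $A$ either fixes some $C_i$ pointwise, or is generated by $g$ after possibly exchanging $x_3$ and $x_4$.

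\begin{lemma}\label{points}
No point of $X$ is a non-canonical center.
\end{lemma}
\begin{proof}
If a node is a center, then so are all nine. As in~\cite[\S4]{Av}, we intersect $\MM$ with a general conic through the four nodes of a plane of $X$, and Theorem~\ref{centers} gives $2n>4\cdot\frac n2$.

Let a smooth point $p$ be a center. The cycle $M_1\cdot M_2$ has degree $3n^2$, and its multiplicity at each point of the orbit of $p$ exceeds $n^2$. The cubics $\sum c_ix_i^3$ through $p$ contain its $A$-orbit $O$ and have finite base locus. So $|O|\ge9$ gives $9n^2>9n^2$, and therefore $|O|=3$.

It suffices to find a second $A$-orbit $O'$ in the $\Gamma$-orbit of $p$ such that the quadrics through $O\cup O'$ have no base curves on $X$, because then $6n^2>6n^2$. If $O$ lies on a coordinate line, take $O'$ on another coordinate line. The union of the two lines is cut out by quadrics and meets $X$ in a finite set. Otherwise $X$ is of type V, and we may assume that $O\subset C_1$ and $O'\subset C_2$. The quadrics $x_ix_j$ with $i\in\{1,2\}$, $j\in\{3,4\}$ cut out $C_1\cup C_2$. A quadratic form in $x_0,x_3,x_4$ vanishing at $O$ and $e_0$ vanishes on $C_2$ but not on $C_1$, and there is a similar form for $C_2$.
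\end{proof}

Now let $C$ be a $\Gamma$-irreducible curve with $m=\mult_C\MM>n/2$. Since $m^2\deg C\le3n^2$, we have $\deg C\le11$.

\begin{lemma}\label{fermat}
The cubic $X$ is not of type \textup{II}.
\end{lemma}
\begin{proof}
Suppose that it is. A general point of $C$ has $j\ge3$ nonzero coordinates, and its $A$-orbit has length $3^{j-1}$. Intersecting with a general cubic $\sum c_ix_i^3$, we see that the $A$-orbit of a component of $C$ has degree at least $3^{j-2}$. For $j<5$ at least five different sets of nonzero coordinates occur. Hence $\deg C\ge15$.
\end{proof}

From now on $X$ is of type V. In the chart $x_0=1$ we use the $A$-invariant functions
$$v=x_1x_2,\qquad w=x_3x_4,\qquad u_i=x_i^3.$$

\begin{lemma}\label{curves}
Let $R\subset X$ be a $\Gamma$-irreducible curve of degree at most $11$. Then $\deg R$ is divisible by $3$. If $R\subset S$ and $\deg R=3$, then $R$ consists of three skew lines. If $R\not\subset S$, then $R$ meets $S$ transversally and, up to exchanging $x_3$ and $x_4$, it is one of the following curves:
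\begin{enumerate}
\item[(a)] the intersection of $X$ with two planes $\langle e_0,e_i,e_j\rangle$ and $\langle e_0,e_k,e_l\rangle$, where $\{i,j,k,l\}=\{1,2,3,4\}$;
\item[(b)] the $A$-orbit of a triangle, or of a conic $v=\mathrm{const}\neq0$, in a plane $\{x_3=\lambda x_1,\ x_4=\mu x_2\}$ with $\lambda\mu\ne0$;
\item[(c)] the union of nine lines $\langle p_i,q_j\rangle$ in the smooth locus of $X$, where $p_1,p_2,p_3,q_1,q_2,q_3$ are in general position;
\item[(d)] a smooth curve of degree $9$ with $\chi(\OO_R)\ge0$;
\item[(e)] a smooth irreducible curve of degree $9$ and genus $4$ such that $(R\setminus S)/A$ is an affine line with a coordinate $t$, and
\begin{equation}\label{ri}
r_1=x_1^2/x_2,\qquad r_2=x_2^2/x_1,\qquad r_3=x_3^2/x_4,\qquad r_4=x_4^2/x_3
\end{equation}
are polynomials of degree $1$ in $t$ with four different roots.
\end{enumerate}
In case \textup{(e)} the coordinates $x_1,\dots,x_4$ do not vanish on $R\cap S$.
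\end{lemma}
\begin{proof}
The $A$-orbit of a component of $R$ meets some coordinate hyperplane in an $A$-invariant zero-cycle, so its degree is divisible by $3$. Let $R\subset S$ have degree $3$. It spans $\PP(U)$, and it is not a twisted cubic, since $A$ would have a fixed point on it. So $R$ is an $A$-orbit of three lines. They are neither coplanar nor concurrent, hence skew.

Let $R\not\subset S$. The length of the $\Gamma$-orbit of a point of $S$ is divisible by $6$ if the point has exactly two nonzero coordinates, and by $9$ otherwise. So the cycle $R\cdot S$ is one reduced orbit of length $6$ or $9$.

\emph{Degree $6$.} Let $R_0$ be the component through a point $p\in R\cap S$. If $p\in\langle e_3,e_4\rangle$, then its stabilizer in $A$ fixes the local parameter $x_0/x_3$ and so acts trivially on $R_0$. Thus $R=C_1\cup C_2$. The same holds for $\langle e_1,e_2\rangle$. Otherwise we may assume that $R\cap S\subset\langle e_1,e_3\rangle\cup\langle e_2,e_4\rangle$ and $p\in\langle e_1,e_3\rangle$. Comparing $g$-weights with the weight of the local parameter $x_0/x_1$, we see that $x_2/x_1$ and $x_4/x_1$ vanish at $p$ to order at least $2$. It follows that the functions $x_ix_j/x_0^2$ with $i\in\{1,3\}$, $j\in\{2,4\}$ are regular on $R$, hence constant on $R_0$. If $x_2=x_4=0$ on $R_0$, we get (a). Otherwise $R_0$ is a conic as in (b); here $\lambda\mu\ne0$ because $X$ contains no coordinate points.

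\emph{Degree $9$.} Now $R\cap S$ is a free $A$-orbit. It is invariant, so $x_1,\dots,x_4$ do not vanish on it. The quotient $B$ of the normalization of $R$ by $A$ is an irreducible curve with one point $o$ over $S$. The functions $v,w$ and $u_i$ are regular on $B\setminus o$ and have poles of orders $2$ and $3$ at $o$. So the genus of $B$ is at most $1$. Note that $u_1u_2=v^3$ and $u_3u_4=w^3$.

Let the genus be $1$. If $u_1$ and $u_2$ had a common zero, then $u_1/v$ would have degree $1$. So $R$ misses $C_1$, likewise it misses $C_2$, and $A$ acts freely on $R$. The functions $v$ and $u_1$ generate the coordinate ring of $B\setminus o$, whence $R/A=B$. Thus $R$ is \'etale over $B$, and we get (d).

Let $B\setminus o$ be an affine line with a coordinate $t$. By symmetry, either all the polynomials $u_i$ are cubes or none of them is. Suppose that none is. Then the relations above show that $r_1=u_1/v$, $r_2=u_2/v$, $r_3=u_3/w$, $r_4=u_4/w$ are polynomials of degree $1$, and
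$$v=r_1r_2,\quad w=r_3r_4,\qquad (u_1,u_2,u_3,u_4)=(r_1^2r_2,\ r_1r_2^2,\ r_3^2r_4,\ r_3r_4^2).$$
The roots of the $r_i$ are different, since no $u_i$ is a cube and $e_0\notin X$. So the normalization of $R$ is a connected $A$-cover of $\PP^1$ with four branch points, and it has genus $4$. The polynomials $v,u_1,w,u_3$ span all polynomials of degree at most $3$. Hence $R/A=B$, and $R$ is smooth wherever $A$ acts freely. Over the root of $r_1$ the function $x_2$ is a local parameter and $x_3$ separates the three points. The other roots are similar, and we get (e).

Suppose that all $u_i$ are cubes. Then $R$ consists of nine lines, and on each of them $x_1,\dots,x_4$ are polynomials of degree $1$ in $t$. If the lines are disjoint, we get (d). Let a line $\ell$ meet $h\ell$, where $1\ne h\in A$. If $h=g^{\pm1}$, then $\ell$, $g\ell$, $g^2\ell$ meet pairwise. They are not concurrent, because all fixed points of $g$ on $X$ lie in $S$. So they form a triangle in a $g$-invariant plane, and we get (b).

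Otherwise we may assume that $h$ fixes $x_3$ and $x_4$. As $x_3$ is injective on $\ell$, the point $\ell\cap h\ell$ is fixed by $h$, so it lies on $C_1$. By symmetry $\ell$ joins a point $p_1\in C_1$ to a point $q_1\in C_2$. Each of these points has three nonzero coordinates, so their $A$-orbits are six points in general position. Suppose that $\ell$ passes through a node. On $\ell$ we have
$$x_1^3+x_2^3+ax_1x_2=-c-(x_3^3+x_4^3+bx_3x_4).$$
This polynomial in $t$ has degree at most $3$ and is critical at $p_1$, at $q_1$ and at the node. So it is constant. But it equals $0$ at $p_1$ and $-c$ at $q_1$. This contradiction gives (c).
\end{proof}

\begin{lemma}\label{easy}
The curve $C$ is of the form \textup{(d)} or \textup{(e)}.
\end{lemma}
\begin{proof}
Let $C\subset S$. Restricting $\MM$ to $S$ we get $m\deg C\le3n$, so $C$ consists of three skew lines. They are among the exceptional curves $E_1,\dots,E_6$ of a morphism $S\to\PP^2$. If $L$ is the pull-back of a line, then $5L-2\sum E_i$ is a nef class of degree $3$. Hence $3n\ge6m$, a contradiction.

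In case (a) take a general plane that meets each of the two planes in a line through $e_0$. In case (b) the three planes of $C$ belong to one ruling of the quadric cone $x_3x_4=\lambda\mu x_1x_2$, and we take a general plane of the other ruling. In both cases the chosen plane cuts out on $X$ a cubic curve that has no components in the base locus of $\MM$ and meets $C$ in at least six smooth points of $X$. Again $3n\ge6m$.

In case (c) let $T$ be the section of $X$ by the hyperplane $\langle p_1,p_2,q_1,q_2\rangle$. It contains a quadrilateral of lines of $C$. It is smooth at the four vertices: for instance, the tangent hyperplane to $X$ at $p_1$ contains $q_3$. The quadric surfaces through the quadrilateral cut out on $T$ a pencil of residual curves of bidegree $(1,1)$. This pencil has no fixed components, since $T$ is generically smooth along each side. Its general curve meets all four sides, and at a vertex the multiplicity of $\MM|_T$ is at least $2m$. So $2n\ge4m$, a contradiction.
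\end{proof}

For the remaining curves we use multiplier ideals, in the spirit of~\cite{CS}. Put $\rho=n/m<2$. The cycle $Z=m^{-2}M_1\cdot M_2$ has degree $3\rho^2<12$ and contains $C$. For $k=2,3$ let $\JJ_k$ be the multiplier ideal of $(X,\frac km\MM)$. By Theorem~\ref{nadel}
\begin{equation}\label{van}
H^i(X,\JJ_k(d))=0\quad\text{for } i>0,\ d\ge2k-2.
\end{equation}
The multiplicity of $Z$ along $C$ is less than $4/3$. So after blowing up the generic points of $C$ the remaining intersection multiplicity over each of them is less than $1/3<4/9$. By Theorem~\ref{corti} the strict transform of $\frac3m\MM$ is klt there. Therefore $\JJ_k=\II_C^{k-1}$ at the generic points of $C$. If another $\Gamma$-irreducible curve $R$ lies in the zero locus of $\JJ_k$, then by the same theorem
\begin{equation}\label{other}
\mult_RZ\ge4/k^2,\qquad\text{and so}\qquad\deg R<3k^2/4.
\end{equation}

\begin{lemma}\label{quartics}
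The curve $C$ is of the form \textup{(e)} and is cut out by quartics as a scheme. The cubic $X$ has nine nodes, and they lie on $C$. If $R\neq C$ is a $\Gamma$-irreducible curve with $\mult_RZ\ge4/9$, then a general quartic through $C$ meets $R\setminus C$ in at most $10$ points.
\end{lemma}
\begin{proof}
There are no invariant curves of degree less than $3$. So $\II_C/\JJ_2$ has finite support by~\eqref{other}, and $H^1(\II_C(d))=0$ for $d\ge2$ by~\eqref{van}. In case (d) we have $h^0(\OO_C(2))\ge18>15=h^0(\OO_X(2))$, a contradiction. In case (e) we also have $H^1(\OO_C(2))=0$. Hence the ideal of $C$ in $\PP^4$ is $4$-regular, and $C$ is cut out by quartics.

Let $T\in|4H|$ be a general surface through $C$, and let $N\in\{0,9\}$ be the number of nodes of $X$ on $C$. The surface $T$ has ordinary double points at these nodes and is smooth elsewhere. Since $K_T=2H$, adjunction on the minimal resolution gives $C^2=-12+N/2$ on $T$. The system $\MM|_T-mC$ is mobile, so
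$$0\le(\rho H-C)^2=12\rho^2-18\rho-12+\frac N2=6(2\rho+1)(\rho-2)+\frac N2<\frac N2.$$
Thus $N=9$. Each point of $T\cap R$ outside $C$ contributes at least $4/9$ to $(\rho H-C)^2$. So there are fewer than $81/8$ such points.
\end{proof}

We now write $X$ in the form~\eqref{nodal}, with the nodes lying over $t=0$. Then on $C$ we have $r_i=1+\alpha_it$, where the $\alpha_i$ are different and nonzero. At the points of $C\cap S$
\begin{equation}\label{infty}
(x_1^3:x_2^3:x_3^3:x_4^3)=(\alpha_1^2\alpha_2:\alpha_1\alpha_2^2:\alpha_3^2\alpha_4:\alpha_3\alpha_4^2).
\end{equation}
The curve $C$ meets $C_1$ in six points. The orders of $(x_1,x_2)$ on $C$ are $(2,1)$ at three of them and $(1,2)$ at the other three. The same holds for $C_2$ and $(x_3,x_4)$.

\begin{lemma}\label{special}
Up to exchanging $x_3$ and $x_4$ we have
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(\alpha,\beta,\kappa\alpha,\kappa\beta),\qquad\tau\kappa^3=1.$$
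\end{lemma}
\begin{proof}
Let $\II^{(2)}\subset\OO_X$ be the symbolic square of $\II_C$. The conormal bundle $\mathcal N^*$ of $C$ in $\PP^4$ has degree $-51$. The map $dF\colon\OO_C(-3)\to\mathcal N^*$ has simple zeros at the nine nodes, and $\II_C/\II^{(2)}$ is its cokernel modulo torsion. So $\II_C/\II^{(2)}$ has rank $2$ and degree $-51+27-9=-33$. Hence
$$\chi\big((\OO_X/\II^{(2)})(4)\big)=(36-3)+(-33+72-6)=66>65=h^0(\OO_X(4)),$$
and $H^1(\II^{(2)}(4))\ne0$. By~\eqref{van} the support of $\II^{(2)}/\JJ_3$ is not finite. By~\eqref{other} there is a $\Gamma$-irreducible curve $R$ with $\deg R\le6$ and $\mult_RZ\ge4/9$. Let $l$ be the degree of the divisor defined by $\II_C$ on the normalization of $R$. By Lemma~\ref{quartics} and Bertini's theorem,
\begin{equation}\label{ten}
4\deg R-l\le10.
\end{equation}

Suppose that $R\not\subset S$. Then $\deg R=6$ and $l\ge14$. If $R$ is of the form (a), then $l=12$ for $R=C_1\cup C_2$ and $l=0$ otherwise. If $R$ is of the form (b), it consists of three disjoint conics, and $r_3/r_1$ is constant on it. On $C$ this is a function of degree $1$ in $t$, so $l\le9$. Both cases are impossible.

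Thus $R\subset S$, and $l=9\mult_pR$ for $p\in C\cap S$. If $\deg R=6$, then $R$ is singular at all nine points of $C\cap S$ by~\eqref{ten}. These points lie on an invariant quadric $x_1x_2=\lambda x_3x_4$, and it contains $R$ because $18>12$. So this quadric is tangent to $S$ at $p$. Comparing the differentials we get $x_1^3=x_2^3$ at $p$, that is, $\alpha_1=\alpha_2$. This is a contradiction.

So $R$ consists of three skew lines, and by~\eqref{ten} one of them passes through $p$. Its stabilizer in $A$ has order $3$, and the orbit of $p$ under this stabilizer is collinear. Hence we may assume that the stabilizer is generated by $g$. Then the line contains the projections of $p$ to $\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$. They lie on $S$, so $x_1^3=\tau x_3^3$ and $x_2^3=\tau x_4^3$ at $p$. It remains to use~\eqref{infty}.
\end{proof}

\begin{lemma}\label{surface}
There is a surface $Q\in|4H|$ that is singular along $C$, contains $C_1$ and is smooth at a general point of $C_1$.
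\end{lemma}
\begin{proof}
The functions $y_i=r_i-1$ given by~\eqref{ri} are \'etale coordinates on the torus $x_0\cdots x_4\ne0$. In these coordinates $X$ has the equation
$$\Phi=y_1^2+y_1y_2+y_2^2+y_1y_2(y_1+y_2)-\tau\big(y_3^2+y_3y_4+y_4^2+y_3y_4(y_3+y_4)\big)=0,$$
and $C$ is the line $y=t(\alpha,\beta,\kappa\alpha,\kappa\beta)$. Since $\tau\kappa^2=\kappa^{-1}\ne1$, the coefficient of $t^2$ gives $\alpha^2+\alpha\beta+\beta^2=0$. In particular, $\alpha+2\beta\ne0$. Put
\begin{multline*}
\Psi=(2\alpha+\beta)y_1(1+y_2)+(\alpha+2\beta)y_2\\
-\tau\kappa\big((2\alpha+\beta)y_3+(\alpha+2\beta)y_4(1+y_3)\big)+\kappa^{-1}(\beta-\alpha)y_2y_3 .
\end{multline*}
Along $C$ both $d\Psi$ and $t^{-1}d\Phi$ are equal to
\begin{multline*}
(2\alpha+\beta)(1+\beta t)\,dy_1+(\alpha+2\beta)(1+\alpha t)\,dy_2\\
-\tau\kappa\big((2\alpha+\beta)(1+\kappa\beta t)\,dy_3+(\alpha+2\beta)(1+\kappa\alpha t)\,dy_4\big).
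\end{multline*}
As $\Psi(0)=0$, the function $\Psi|_X$ vanishes along $C$ to order at least $2$. It is a linear combination of $1$, $r_2$, $r_3$, $r_1r_2$, $r_3r_4$, $r_2r_3$. So $x_1x_4\Psi$ is a linear combination of
$$x_1x_4,\quad x_2^2x_4,\quad x_1x_3^2,\quad x_1^2x_2x_4,\quad x_1x_3x_4^2,\quad x_2^2x_3^2,$$
and it defines a surface $Q\in|4H|$ containing $C_1$. Its part of degree one in $x_1,x_2$ is $x_1(c_1x_4+c_2x_3^2+c_3x_3x_4^2)$, where $c_3=-\tau\kappa(\alpha+2\beta)\ne0$. The second factor does not vanish identically on $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Lemma~\ref{points} it remains to get a contradiction for the curve $C$ above. Let $W\to X$ be the blow-up of $C$, followed by a resolution of singularities over the nodes. Let $E$ be the exceptional divisor dominating $C$, and let $C_1'$ be the strict transform of $C_1$.

The equations $x_1=x_2=0$ identify the normal bundle of $C_1$ in $X$ with $\OO_{C_1}(1)^{\oplus2}$. The normal bundle $\mathcal N'$ of $C_1'$ is the subsheaf of sections that point in the direction of $C$ at the six points of $C\cap C_1$. This direction is the first summand at three points and the second summand at the other three. So $\mathcal N'$ is a sum of two line bundles of degree $0$.

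Let $Q'$ be the pull-back of $Q$ minus $2E$. It is an effective divisor with $Q'\cdot C_1'=12-12=0$. The differential of its equation is a nonzero map $\mathcal N'\to\OO_{C_1'}(Q')$, and for degree reasons this map is surjective. Therefore $Q'$ is smooth along $C_1'$, and $C_1'$ has self-intersection $0$ on it. So $C_1'$ is nef on a resolution of the component of $Q'$ containing it. The strict transform $M'$ of a general member of $\MM$ does not contain this component. Thus
$$0\le M'\cdot C_1'=3n-6m<0,$$
a contradiction.
\end{proof}

\section{Conic bundle structures on smooth cubic hypersurfaces}\label{s:conic}

In this section we prove Theorem~\ref{conic}. R.~Donagi and R.~Smith~\cite{DS} identified the fiber of the Prym map in genus $6$ over the intermediate Jacobian of a general cubic with its surface of lines; see also~\cite{CF} for triple points of Prym theta divisors. We have to allow all smooth cubics, reducible discriminant curves and additional factors of the Prym variety. So we construct the line directly.

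We recall the necessary facts over $\CC$. Let $J$ be the intermediate Jacobian of a smooth cubic $X=\{F=0\}$. By~\cite{CG} it is indecomposable and is not the Jacobian of a curve, and the surface $\mathcal F$ of lines on $X$ embeds in $J$. There is a unique isomorphism $\PP^4\simeq\PP(T_0J)$ that takes each line of $X$ to the projectivized tangent plane of $\mathcal F$ at the corresponding point. By~\cite{Be3} the theta divisor $\Theta\subset J$ has exactly one singular point $o$, and its tangent cone at $o$ is $\{F=0\}$. We will use several times that a linear subspace of this cone has dimension at most~$2$.

Let $\tD$ be a connected nodal curve with an involution $\iota$ whose fixed points are exactly the nodes and which preserves their branches. Put $\Delta=\tD/\iota$. By~\cite[\S3]{Be1} the Prym variety $P$ is an abelian variety, and
$$P^+=\{L\in\operatorname{Pic}(\tD)\mid\Nm L\simeq K_\Delta,\ h^0(L)\text{ is even}\}$$
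is a torsor under $P$. Here $K$ denotes the dualizing sheaf. The divisor $\Xi=\{L\in P^+\mid h^0(L)>0\}$ defines a principal polarization, and the determinantal theta divisor of $\tD$ cuts out $2\Xi$ on $P^+$. The cotangent space of $P$ is the anti-invariant part $H^0(K_{\tD})^-$. For $L\in P^+$ we have $L\otimes\iota^*L\simeq K_{\tD}$, and we put
$$N_L=\langle s\cdot\iota^*t-t\cdot\iota^*s\mid s,t\in H^0(L)\rangle\subset H^0(K_{\tD})^-.$$

The next lemma is an equivariant form of Mumford's construction~\cite{Mu}.

\begin{lemma}\label{pf}
Let $L_0\in P^+$ satisfy $\iota^*L_0\simeq L_0$. Lift $\iota$ to an involution of $L_0$. In linear coordinates $\zeta$ centered at $L_0$ there is a holomorphic family $a(\zeta)$ of skew-symmetric forms on $H^0(L_0)$ with the following properties:
\begin{enumerate}
\item $a(0)=0$, and $\Pf a$ is a local equation of $\Xi$;
\item at every point $L$ where $a$ vanishes, the differentials of its entries span $N_L$;
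\item $a(-\zeta)(\iota s,\iota t)=a(\zeta)(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a universal family $L_\zeta$ over a small ball, together with an isomorphism $\Nm L_\zeta\simeq K_\Delta$. There is an isomorphism of families $\iota^*L_{-\zeta}\simeq L_\zeta$. We rescale it so that it respects the norm; then it is an involution, and it covers $\zeta\mapsto-\zeta$.

Let $D_0$ be a reduced divisor in the smooth locus of $\Delta$, of large degree on each component, and let $D$ be its preimage. The bundle with fibers $H^0(L_\zeta(D)/L_\zeta(-D))$ has a nondegenerate quadratic form $s\mapsto\sum_{x\in D_0}\operatorname{Res}_x\Nm(s)$. The subbundles $W_1=H^0(L_\zeta(D))$ and $W_2=H^0(L_\zeta/L_\zeta(-D))$ are maximal isotropic, the first one by the residue theorem. The complex $W_1\to W_2^*=H^0(L_\zeta(D)/L_\zeta)$ computes the cohomology of the family. The involution preserves all these data.

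Choose invariant subbundles $R_i\subset W_i$ that are complementary to $W_1\cap W_2=H^0(L_0)$ at $\zeta=0$. Near $0$ they are dual to each other. The bundles $W_i'=W_i\cap(R_1\oplus R_2)^\perp$ are maximal isotropic in $(R_1\oplus R_2)^\perp$ and coincide at $0$. Choose an invariant isotropic complement to $W_2'$ and trivialize $W_2'$ equivariantly. Then $W_1'$ is the graph of a skew-symmetric map $a\colon W_2'\to W_2'^*$, which satisfies (3) and still computes the cohomology. So $\det a$ defines $2\Xi$, which gives (1). At a point $L$ where $a=0$, the derivative of $a$ along $\xi\in H^1(\OO_{\tD})^-$ is the cup product $H^0(L)\to H^1(L)$ with $\xi$. By Serre duality this gives (2).
\end{proof}

Suppose now that $P=J\times P'$ as a principally polarized abelian variety, so that
$$\Xi=(\Theta\times P')\cup(J\times\Theta').$$
The subvariety $\Sigma=\{o\}\times P'\subset P^+$ is determined by the factor $J$: it is the singular locus of the only component of $\Xi$ not invariant under translations by $J$.

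\begin{proposition}\label{line}
For a general $L\in\Sigma$ the annihilator of $N_L$ meets $T_0J$ in the cone over a line of $X$. This line does not depend on $L$.
\end{proposition}
\begin{proof}
The involution $\iota^*$ preserves $\Xi$ and acts on $P$ as $-1$. So it preserves $\Sigma$. A symmetric theta divisor does not contain all $2$-torsion points. Hence there is a point $L_0\in\Sigma$ outside $J\times\Theta'$ with $\iota^*L_0\simeq L_0$. Write $\zeta=(z,z')\in T_0J\oplus T_0P'$. Near $L_0$ the divisor $\Xi$ has an equation $\theta(z)=0$ with leading term $F(z)$. By Lemma~\ref{pf}, $\Pf a$ equals $\theta$ up to a unit.

Let $h^+\ge h^-$ be the dimensions of the eigenspaces of $\iota$ in $H^0(L_0)$; their sum is even. By property (3), the entries of $a$ that pair different eigenspaces are odd functions, and the other entries are even and vanish to order at least $2$. Moreover, $\Pf a(-\zeta)=(-1)^{h^-}\Pf a(\zeta)$, so $h^+$ and $h^-$ are odd. Each term of the Pfaffian has at most $h^-$ odd factors, so it vanishes to order at least $h^+$. Thus $(h^+,h^-)$ is $(3,3)$, $(1,1)$ or $(3,1)$.

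In the case $(3,3)$ the form $F$ is the determinant of a $3\times3$ matrix of linear forms. Such a cubic in $\PP^4$ is singular, so this case is impossible.

In the case $(1,1)$ the only entry of $a$ has zero differential. By property (2) the eigenvectors $s,t\in H^0(L_0)$ satisfy $st=0$. So $\tD=\tD_1\cup\tD_2$, where the $\tD_i$ have no common components, $s$ vanishes on $\tD_2$ and $t$ vanishes on $\tD_1$. Let $P_i\subset P$ be the identity component of the group of bundles trivial on $\tD_i$. The involution acts trivially on the dual graph, so $H^1(\OO_{\tD})^-$ is the direct sum of the corresponding spaces for the normalized components. Hence $T_0P=T_0P_1\oplus T_0P_2$. For $\xi\in P_1$ the section $s|_{\tD_1}$ extends by zero to a section of $L_0\otimes\xi$, and similarly for $P_2$ and $t$. Therefore $F$ vanishes on both $T_0P_i$. Their projections to $T_0J$ have dimension at most $2$ and span a space of dimension $5$. So this case is impossible too.

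Thus $(h^+,h^-)=(3,1)$ and
$$\Pf a=a_1b_1+a_2b_2+a_3b_3,$$
where, up to sign, the $a_i$ are the odd entries and the $b_i$ are the even ones. The linear parts of the $a_i$ cut out a subspace of codimension at most $3$ on which $F$ vanishes. Its projection to $T_0J$ has dimension at most $2$. So this subspace is $\Lambda\oplus T_0P'$ with $\dim\Lambda=2$, and we can choose coordinates $z_1,\dots,z_5$ on $T_0J$ in which $a_i$ has linear part $z_i$. The germ $\{a_1=a_2=a_3=0\}\subset\Xi$ is then a graph
$$(z_1,z_2,z_3)=\varphi(z_4,z_5,z'),\qquad\varphi(0)=0,\quad d\varphi(0)=0.$$

We claim that this germ contains the germ of $\Sigma$. Otherwise there is an arc $z'(\varepsilon)$ through $0$ with $\varphi(0,0,z'(\varepsilon))=\varepsilon^k\nu+O(\varepsilon^{k+1})$, where $k\geq1$ and $\nu\ne0$. For any $w_4,w_5$ we also have $\varphi(\varepsilon^kw_4,\varepsilon^kw_5,z'(\varepsilon))=\varepsilon^k\nu+O(\varepsilon^{k+1})$. Substituting this into $\theta$ and taking the coefficient of $\varepsilon^{3k}$, we get $F(\nu,w_4,w_5)=0$. Then $X$ contains a plane, a contradiction.

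So the $a_i$ vanish on $\Sigma$ near $L_0$, and their differentials are independent. The Pfaffian vanishes to order $3$ along $\Sigma$. Its linear terms show that the $b_i$ vanish on $\Sigma$. Its quadratic terms give $\sum da_i\cdot db_i=0$, so each $db_i$ is a linear combination of the $da_j$. By property (2), for $L\in\Sigma$ near $L_0$ the annihilator of $N_L$ is the tangent space of the germ $\{a_1=a_2=a_3=0\}$. It has codimension $3$ and lies in the tangent cone of $\Xi$. As before, it equals $\Lambda_L\oplus T_0P'$, where $\PP(\Lambda_L)$ is a line of $X$.

The space $N_L$ depends algebraically on a general $L\in\Sigma$, so we get a rational map $\Sigma\dashrightarrow\mathcal F\subset J$. As a map of abelian varieties it is a homomorphism up to translation. It is invariant under the inversion $\iota^*$, because $N_{\iota^*L}=N_L$. Hence it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conic}]
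The projection from an invariant line gives a conic bundle. Conversely, suppose that $X$ has a $G$-equivariant dominant rational map to a surface whose geometric generic fiber is a rational curve.

First we reduce to the trivial group by twisting, as in~\cite{DR}. Let $W$ be a faithful representation of $G$ over $\kk$. The generic fiber of $(X\times W)/G\to W/G$ is a smooth cubic in $\PP^4$ over the field $\kk(W/G)$, and it is birational to a conic bundle. A line on it defined over this field is a $G$-equivariant rational map $W\dashrightarrow\mathcal F$ over $\kk$. Such a map is constant, since $\mathcal F$ embeds geometrically in an abelian variety. Its value is an invariant line.

So let $G$ be trivial. We may assume that $\kk$ is a finitely generated subfield of $\CC$. By~\cite{Av2}, $X$ is birational over $\kk$ to a standard conic bundle $Y\to Z$. In particular, $Y$ and $Z$ are smooth and projective, and all fibers are conics. The surface $Z_\CC$ is rational. The discriminant curve is nodal, and the components of the singular fibers define a double cover of it, which is ramified exactly at the branches of the nodes.

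Over $\CC$ this cover may split over some connected components of the discriminant, which are then smooth. Let $\Delta$ be the union of the other connected components and let $\tD\to\Delta$ be its cover; both are defined over $\kk$. Contracting one ruled surface over each split component, we obtain a complex standard conic bundle $Y'\to Z_\CC$ with discriminant $\Delta$. Since $H^3(X_\CC,\mathbb{Z})$ has no torsion, $\Delta$ is connected by~\cite{AM}. The components of the fibers over $\Delta$ induce an isomorphism of principally polarized abelian varieties between the Prym variety $P$ and the factor $J(Y')$ of $J(Y)$ (see~\cite{Be2},~\cite{Sh},~\cite{Pr}). The complementary factor is a product of Jacobians of curves.

Let $\widehat X$ be a smooth projective variety over $\kk$ with birational morphisms to $X$ and $Y$. By~\cite{CG} both $J$ and $J(Y)$ are direct factors of $J(\widehat X)$, and the complements are products of Jacobians of curves. The decomposition into indecomposable factors is unique, so $P=J\times P'$.

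The embeddings of $J$ and $P$ in $J(\widehat X)$ come from correspondences defined over $\kk$. Hence they respect the natural $\kk$-structures of these abelian varieties (see~\cite[\S2]{BW}). So does the isomorphism $\PP^4\simeq\PP(T_0J)$, by its uniqueness. Consequently $\Aut(\CC/\kk)$ preserves $\Sigma$ and commutes with the construction of Proposition~\ref{line}. Thus it fixes the resulting line, and this line is defined over $\kk$.
\end{proof}

\section{Cubic hypersurfaces of types III and IV}\label{s:last}

\begin{proposition}\label{solid}
A smooth cubic of type \textup{III} or \textup{IV} is $G$-solid.
\end{proposition}
\begin{proof}
There are no invariant lines, so by Theorem~\ref{conic} it remains to exclude a $G$-Mori fibration $Y\to B$ over a curve, necessarily of genus $0$. Every orbit of $\Gamma$ on the set of nontrivial characters of $A$ has at least four elements. If $A$ acted nontrivially on $B$, its characters at the two fixed points would form an invariant set. So $A$ acts faithfully on the geometric generic fiber $T$. This is a del Pezzo surface, and its degree $d$ is at most $4$ because $X_{\kb}$ is not rational~\cite{CG}.

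Let $d\le2$. The characters of $A$ in $H^0(T,-K_T)$ form an invariant set with at most three elements, so they are trivial. Then $A$ acts on the general fiber of the anticanonical map. This fiber is a pair of points, or an elliptic curve marked by the base point. Neither has an automorphism of order $5$ or $11$.

Let $d=3$ or $4$. Then $A$ embeds in the Weyl group of type $E_6$ or $D_5$, so $|A|=5$. An element of order $5$ preserves exactly two lines on $T$ if $d=3$, and they are skew; it preserves exactly one line if $d=4$. The sum of these lines is stable under $\Gamma$ and under the monodromy. It has negative self-intersection, so it is not proportional to $K_T$. This contradicts the relative minimality of $Y\to B$.
\end{proof}

The birational maps in the next proof are those of~\cite[\S\S3,~4]{CKM}. We check that they are available in our setting.

\begin{proposition}\label{nonrigid}
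A smooth cubic of type \textup{III} or \textup{IV} is $G$-birational to a $G$-Fano threefold $Y$ with $(-K_Y)^3=14$. In particular, it is not $G$-birationally rigid.
\end{proposition}
\begin{proof}
For type III, $X_{\kb}$ is the Klein cubic. In~\cite[\S4]{CKM} a birational map from it to a smooth Fano threefold of Picard rank $1$ and degree $14$ is given by ten forms with rational coefficients. This map is equivariant for the group $\Cyc_{11}\rtimes\Cyc_5$ of monomial automorphisms. Every element of $\Gamma$ is the composition of such an automorphism and a coordinatewise Galois automorphism. So the map is $\Gamma$-equivariant and descends to $\kk$.

For type IV the group $\Gamma$ interchanges the skew lines $L_1=\langle e_1,e_3\rangle$ and $L_2=\langle e_2,e_4\rangle$ of the smooth surface $S$. Let $W$ be their blow-up and let $S_W\simeq S$ be the strict transform of $S$. The divisor $-K_W=H+S_W$ is base point free and $(-K_W)^3=12$. All curves with $K_W$-degree zero lie in $S_W$. On $S$ the class $2H-L_1-L_2$ contracts the five lines meeting $L_1$ and $L_2$ and maps $S$ onto $\PP^1\times\PP^1$. These five lines have normal bundle $\OO(-1)^{\oplus2}$ in $W$. After flopping them, $S_W$ becomes a surface $S^+\simeq\PP^1\times\PP^1$ with normal bundle $\OO(-1,-1)$. The divisor $-K+S^+$ is nef and big, and it is trivial exactly on the curves of $S^+$. It contracts $S^+$ to a node of a Fano threefold $Y$ with $(-K_Y)^3=14$. All these steps are $\Gamma$-equivariant, and $\rk\Cl(Y_{\kb})^\Gamma=1$.
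\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is $G$-solid, then it has no invariant plane by Lemma~\ref{fib} and satisfies one of the conditions (1)--(4) by Proposition~\ref{singular}.

Conversely, suppose that there is no invariant plane and one of these conditions holds. Then there is no invariant singular point, and Proposition~\ref{types} applies.

In case (1) the cubics of types I, II and V are $G$-birationally superrigid by Theorems~\ref{icos} and~\ref{rigid}. Those of types III and IV are $G$-solid but not $G$-birationally rigid by Propositions~\ref{solid} and~\ref{nonrigid}. These two types occur exactly when $G$ has a normal subgroup of order $11$ or $5$.

In case (2) the type is V by Lemma~\ref{singI}, and Theorem~\ref{rigid} gives superrigidity. In case (3) it is given by Theorem~\ref{icos}. In case (4), by Lemma~\ref{five} and Theorem~\ref{icos}, the cubic $X$ is $G$-birational to a smooth quadric that is $\Alt_5$-solid over $\kb$. So $X$ is $G$-solid and is not $G$-birationally rigid.
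\end{proof}

\end{document}
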